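\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\mb}{\mu_{\mathrm{bif}}}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Equidistribution of postcritically finite polynomials]{A short proof of the equidistribution of postcritically finite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorems of Favre and Gauthier on the equidistribution of Misiurewicz and hyperbolic polynomials towards the bifurcation measure. We construct postcritically finite parameters by Hurwitz's theorem, and find asymptotically as many as B\'ezout's theorem allows. This gives their distribution and their asymptotic number, without heights, transversality theorems or critical portraits.
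\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

The bifurcation measure of Bassanelli and Berteloot~\cite{BB1} is, up to normalization, the top power of DeMarco's bifurcation current~\cite{DeM}. For quadratic polynomials it is the harmonic measure of the Mandelbrot set. Favre and Gauthier~\cite{FG} showed that in every degree it is the limit distribution of the postcritically finite polynomials with given preperiods and large periods. The purpose of this paper is to derive their results from elementary complex analysis, B\'ezout's theorem, and the basic properties of wedge products of currents.

Fix $d\ge2$ and put $N=d-1$. For $\la=(c_1,\dots,c_{d-2},a)\in\C^N$, set $c_0=0$ and
\[
P_\la(z)=a^d+\int_0^z\prod_{i=0}^{N-1}(\zeta-c_i)\,\rd\zeta .
\]
This is the family used in~\cite{FG}. Let $g_\la=\lim d^{-s}\log^+|P_\la^s|$ be the Green function of $P_\la$, and write $g_i(\la)=g_\la(c_i)$ and $G=\max_i g_i$. The bifurcation measure is the probability measure $\mb=(dd^cG)^N$. Finally, put
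\[
e(0)=d,\qquad e(1)=d-2,\qquad e(n)=d-1\quad(n\ge2).
\]

\begin{Theorem}\label{thm:pcf}
For $0\le i<N$, let $m_{k,i}>n_{k,i}\ge0$ be integers with $m_{k,i}-n_{k,i}\to\infty$ as $k\to\infty$. If $d=2$, assume $n_{k,0}\ne1$. Let $Z_k$ be the set of parameters for which each $c_i$ has exact preperiod $n_{k,i}$ and lands on a cycle of exact period $m_{k,i}-n_{k,i}$. Then
\[
\card Z_k\sim\prod_{i=0}^{N-1}e(n_{k,i})\,d^{\,m_{k,i}-1},
\]
and the uniform probability measure on $Z_k$ converges weakly to $\mb$.
\end{Theorem}

In the excluded case $Z_k$ is empty, since the critical value of a quadratic polynomial has only one preimage. Taking all $n_{k,i}>0$ gives \cite[Theorem~1]{FG}. Taking all $n_{k,i}=0$ gives \cite[Theorem~2]{FG}, without its assumption that the periods are distinct. We also recover \cite[Theorem~3]{FG}.

\begin{Theorem}\label{thm:hyp}
For $0\le i<N$, let $\kappa_i$ be a point of the unit disk $\D$, and let $m_{k,i}\to\infty$ be positive integers, pairwise distinct for each $k$. Consider the set of parameters having, for each $i$, a cycle of exact period $m_{k,i}$ and multiplier $\kappa_i$. This set is finite, its cardinality is equivalent to $N!\prod_i d^{m_{k,i}}$, and its uniform probability measure converges weakly to $\mb$.
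\end{Theorem}

The periodic quadratic case is due to Levin~\cite{Le1}. In higher degree, Dujardin and Favre~\cite{DF} approximated $\mb$ by taking successive limits, one for each critical point. The proof in~\cite{FG} builds an adelic metric in order to apply Yuan's theorem~\cite{Yu}, and checks the genericity hypothesis of that theorem with Epstein's transversality theory~\cite{E} and the classification of Misiurewicz polynomials by critical portraits. The later arithmetic theorem of Gauthier~\cite{G} is more flexible, but also assumes genericity. Gauthier and Vigny~\cite{GV1} gave an analytic proof, with a rate, for periodic critical points of distinct periods; it still relies on transversality. In~\cite{GV2} they treat Misiurewicz parameters by the landing theory of external rays, each parameter being weighted by its number of critical portraits.

\medskip

Our proof of Theorem~\ref{thm:pcf} runs as follows. We impose one relation $P^m(c)=P^n(c)$ at a time, along algebraic curves on which the other critical points are constrained. Fix a large integer $\ell$, and read the relation as an equation of degree about $d^{\ell+1}$ in the unknown $x=P^{m-\ell-1}(c)$. The coefficients of this equation have much smaller degree than $x$, so they are almost constant on most inverse branches of $x$. By Hurwitz's theorem, each root then gives a simple solution on each such branch. The loss caused by the ramification of $x$ is at most a fixed multiple of $\deg x$, which is a proportion $O(d^{-\ell})$ of the B\'ezout bound. To control this ramification we impose the relations \emph{in increasing order of $m$}.

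Producing solutions on inverse branches and comparing their number with a degree is the method of Lyubich~\cite{Ly} for periodic points. The count of ramified components over a grid of squares comes from the theory of laminar currents~\cite{BLS,Du}. The resulting Proposition~\ref{prop:count} may be seen as a crude analogue of Yamanoi's theorem on moving targets~\cite{Ya}. The reduction to curves appears in~\cite{GV1}, and our ramification bound uses a vector field like the one with which Bonifant, Kiwi and Milnor~\cite{BKM} computed the Euler characteristic of cubic periodic curves. Estimates in the spirit of Lemma~\ref{lem:disc} are developed much further by Bianchi and He~\cite{BiH}.

Theorem~\ref{thm:hyp} follows from Theorem~\ref{thm:pcf} by the area argument of~\cite{FG}, itself inspired by~\cite{BD}. In place of the quasiconformal surgery used there, we give a short version of the contraction argument of Thurston, Epstein~\cite{E} and Levin~\cite{Le2}; this possibility is pointed out in~\cite{FG}. We do not address rates of convergence or non-archimedean places.

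\section{Green functions and currents.}

Throughout, $K$ denotes a positive constant which may change from line to line. We use B\'ezout's theorem in the following form \cite[Example~8.3.1]{F}: the degrees of the irreducible components of the common zero set of polynomials of degrees at most $\delta_1,\dots,\delta_r$, where $\delta_i\ge1$, add up to at most $\delta_1\cdots\delta_r$.

\subsection{Growth estimates.}

Write $v_{i,s}(\la)=P_\la^s(c_i)$ and $\Lambda=1+\log^+|\la|$. Since $P_\la(z)$ is homogeneous of degree $d$ in $(\la,z)$, the polynomial $v_{i,s}$ has degree at most $d^s$. The next lemma is classical~\cite{BH,DF}.

\begin{lemma}\label{lem:growth}
We have $G=\log^+|\la|+O(1)$, and there is $K=K(d)$ such that
\begin{equation}\label{eq:green}
\bigl|\log^+|P^s_\la(z)|-d^sg_\la(z)\bigr|\le K\Lambda\qquad\text{for all }\la,\ z\text{ and }s\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
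By homogeneity there is $b\ge1$ such that $|z|\le|z|^d/(2d)\le|P_\la(z)|\le|z|^d$ in the region $|z|\ge b(1+|\la|)$. There $g_\la(z)=\log|z|+O(1)$. On the remaining disk $0\le g_\la\le\log^+|\la|+O(1)$, by the maximum principle. This proves the upper bound for $G$. It also proves~\eqref{eq:green} for $s=0$, hence for all $s$.

If all critical values of $P_\la$ vanish, then $P_\la$ has a single root, and $\la=0$. Thus $\max_i|v_{i,1}|\ge|\la|^d/K$ by homogeneity. For large $\la$ the largest critical value lies in the region above, so $dG\ge d\log|\la|-O(1)$.
\end{proof}

We record three consequences. First, \eqref{eq:green} gives
\begin{equation}\label{eq:back}
\log^+|v_{i,s}|\le\log^+|v_{i,s'}|+K\Lambda\qquad(s\le s').
\end{equation}
Second, $\{G=0\}$ is compact, so \emph{an algebraic set on which all critical orbits are bounded is finite}. Third, \emph{the polynomials $v_{i,s}$ are pairwise distinct}. Indeed, an identity $v_{j,n}=v_{i,s}$ with $(j,n)\ne(i,s)$ would make all critical orbits finite on the set $\{v_{i',1}=c_{i'}\text{ for all }i'\ne j\}$. But this set contains $0$ and is defined by $N-1$ equations, so it is infinite.

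\subsection{Smooth approximations of the bifurcation currents.}

The functions $g_i$ are continuous and plurisubharmonic. Put $T_i=dd^cg_i$. It is standard that $\mb=T_0\wedge\dots\wedge T_{N-1}$, see \cite[\S6]{DF}, and that such a product gives no mass to algebraic hypersurfaces, see \cite[Chapter~III, \S3]{Dem}.

Fix a smooth radial subharmonic function $u\ge0$ on $\C$, equal to $0$ for $|z|\le1/2$ and to $\log|z|$ for $|z|\ge2$. Then $\nu=dd^cu$ is a smooth probability measure supported in $\{|z|\le2\}$. Set
\[
\omega_{i,s}=d^{-s}\,v_{i,s}^*\nu .
\]

\begin{lemma}\label{lem:cln}
Let $I$ be a set of $r$ indices, and let $(S_k)$ be closed positive currents of bidimension $(r,r)$ on $\C^N$ with locally uniformly bounded mass. If $s_{k,i}\to\infty$ for all $i\in I$, then
\[
S_k\wedge\bigwedge_{i\in I}\omega_{i,s_{k,i}}-S_k\wedge\bigwedge_{i\in I}T_i\longrightarrow0\quad\text{weakly.}
\]
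\end{lemma}

\begin{proof}
By~\eqref{eq:green}, the potential $d^{-s}u(v_{i,s})$ of $\omega_{i,s}$ tends to $g_i$ locally uniformly. Replace the factors one at a time and move $dd^c$ onto the test function. The product of the remaining factors has locally uniformly bounded mass, by the Chern--Levine--Nirenberg inequality \cite[Chapter~III, \S3]{Dem}.
\end{proof}

\section{Counting simple zeros on a Riemann surface.}

This section involves no dynamics. Riemann surfaces may be disconnected. The area of a holomorphic map to $\C^M$ is the Euclidean area of its image, counted with multiplicity.

\begin{proposition}\label{prop:count}
Let $R(w,z)$ be a polynomial on $\C^M\times\C$, of degree $q\ge1$ in $z$ with constant leading coefficient. Let $\psi:\C^M\to[0,1]$ be smooth with compact support, and suppose that $R(w,\cdot)$ has simple roots for all $w\in\supp\psi$. Then there are a disk $B\subset\C$ and a constant $K$ with the following property.

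Let $x:X\to\C$ be a holomorphic branched covering of degree at most $E$, with $r$ critical points counted with multiplicity. Let $w:X\to\C^M$ be holomorphic, and let $\mathcal A$ be the area of its restriction to $x^{-1}(B)$. Then
\[
\sum_{p}\psi(w(p))\ \ge\ q\int_X\psi(w)\,x^*\nu-8r-E-K\mathcal A,
\]
where $p$ runs over the simple zeros of the function $R(w,x)$ on $X$.
\end{proposition}

What matters is that the loss $8r+E$ does not grow with $q$.

\begin{proof}
For $w\in\supp\psi$, the roots of $R(w,\cdot)$ stay in a compact set and are uniformly separated. Cover this compact set by finitely many open squares $Q$, so that no point lies in more than four squares, and no square contains two roots of the same $R(w,\cdot)$ with $w\in\supp\psi$. Choose smooth functions $\chi_Q\ge0$, compactly supported in $Q$, whose sum is at most $1$ and equals $1$ on the compact set. The functions
\[
\psi_Q(w)=\psi(w)\sum_{R(w,z)=0}\chi_Q(z)
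\]
are smooth, take values in $[0,1]$, and add up to $q\psi$. Let $\nu_Q$ be a smooth probability measure compactly supported in $Q$. Let $B$ be an open disk containing $\supp\nu$ and all the squares, and let $1/\e$ be twice the number of squares. We use the following lemma, proved below.

\begin{lemma}\label{lem:hurwitz}
There is $K$ such that every holomorphic map $f:Q\to\C^M$ satisfies
\[
\sum_z\psi(f(z))\chi_Q(z)\ \ge\ \int\psi_Q(f)\,\nu_Q-\e-K\area(f),
\]
where $z$ runs over the simple zeros of $R(f(z),z)$.
\end{lemma}

Let $r_Q$ be the number of critical points of $x$ over $Q$. By the Riemann--Hurwitz formula, a component of $x^{-1}(Q)$ of degree $s\ge2$ contains at least $s-1\ge s/2$ of them. These components thus have total mass at most $2r_Q$ for $x^*\nu_Q$. The other components are the images of at most $E$ inverse branches $\gamma:Q\to X$. Applying the lemma to each $w\circ\gamma$, we get
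\begin{equation}\label{eq:square}
\sum_p\psi(w(p))\chi_Q(x(p))\ \ge\ \int_X\psi_Q(w)\,x^*\nu_Q-2r_Q-\e E-K\mathcal A .
\end{equation}

Next write $\nu_Q-\nu=\rd\alpha$, where $\alpha$ is a smooth $1$-form compactly supported in $B$. The $L^2$ norm of $1$-forms is conformally invariant. So Stokes' formula and the Cauchy--Schwarz inequality give
\[
\Bigl|\int_X\psi_Q(w)\,x^*(\nu_Q-\nu)\Bigr|=\Bigl|\int_X\rd(\psi_Q\circ w)\wedge x^*\alpha\Bigr|\le K\sqrt{\mathcal AE}\le\e E+K'\mathcal A .
\]
Use this to replace $\nu_Q$ by $\nu$ in~\eqref{eq:square}, and sum over $Q$. Since $\sum r_Q\le4r$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hurwitz}]
Suppose that $f_n$ violates the inequality with $K=n$. Then $\area(f_n)\le1/n$, so $f_n'\to0$ locally uniformly. Moreover $\int\psi_Q(f_n)\,\nu_Q>\e$, so $f_n(\supp\nu_Q)$ meets $\supp\psi$. A subsequence therefore converges locally uniformly to a constant $w_0$ with $\psi_Q(w_0)\ge\e$. The polynomial $R(w_0,\cdot)$ has exactly one root $z_0$ in $Q$, and it is simple. By Hurwitz's theorem, $R(f_n(z),z)$ has a simple zero $z_n\to z_0$. Both $\psi(f_n(z_n))\chi_Q(z_n)$ and $\int\psi_Q(f_n)\,\nu_Q$ tend to $\psi_Q(w_0)$, a contradiction.
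\end{proof}

\section{Distribution of postcritically finite parameters.}

We now prove Theorem~\ref{thm:pcf}. The index $k$ is usually omitted, and limits are taken as $k\to\infty$. It is enough to prove the theorem along a subsequence of any given subsequence. So we may assume that each $n_i$ is either constant, or at least $2$ and tending to infinity. The normalization $c_0=0$ plays no role in this section, so after extracting again and renumbering the critical points we may also assume that
\begin{equation}\label{eq:order}
m_0\le m_1\le\dots\le m_{N-1}.
\end{equation}

\subsection{The equations, and the proof of Theorem~\ref{thm:pcf}.}

As is customary (see e.g.~\cite{HT}), we remove from $v_{i,m_i}-v_{i,n_i}$ the factor that accounts for smaller preperiods. Put
\[
A_i(\la,y,z)=
\begin{cases}
P_\la(z)-c_i&\text{if }n_i=0,\\
(P_\la(z)-P_\la(c_i))/(z-c_i)^2&\text{if }n_i=1,\\
(P_\la(z)-P_\la(y))/(z-y)&\text{if }n_i\ge2.
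\end{cases}
\]
This polynomial does not depend on $k$. It has total degree $e(n_i)\ge1$, and its leading term in $z$ is $z^{e(n_i)}/d$. Define
\[
y_i=v_{i,\max(n_i-1,0)},\qquad H_i=A_i(\la,y_i,v_{i,m_i-1}),\qquad D_i=e(n_i)\,d^{m_i-1}.
\]
Then $H_i$ has degree at most $D_i$, divides $v_{i,m_i}-v_{i,n_i}$, and vanishes on $Z_k$. Hence the set $Y=\{H_0=\dots=H_{N-1}=0\}$ is finite, contains $Z_k$, and has at most $D=\prod_iD_i$ points.

For $0\le j\le N$, consider the manifold and the closed positive current
\[
V_j=\{H_0=\dots=H_{j-1}=0,\ \rd H_0\wedge\dots\wedge\rd H_{j-1}\ne0\},\qquad S_j=\frac{[\overline{V_j}]}{D_0\cdots D_{j-1}} .
\]
By B\'ezout's theorem, the mass of $S_j$ is locally bounded independently of $k$. Theorem~\ref{thm:pcf} rests on the next two statements.

\begin{proposition}\label{prop:induction}
For $0\le j\le N$, we have $S_j\wedge T_j\wedge\dots\wedge T_{N-1}\to\mb$.
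\end{proposition}

\begin{lemma}\label{lem:exact}
We have $\card(Y\setminus Z_k)=o(D)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pcf}]
For $j=N$, the proposition says that $D^{-1}\sum_{\la\in V_N}\delta_\la\to\mb$. Since $V_N\subset Y$ and $\card Y\le D$, we get $\card V_N\sim D$ and $\card(Y\setminus V_N)=o(D)$. By the lemma, $Z_k$ and $V_N$ differ by $o(D)$ points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
At a point of $Y\setminus Z_k$, some $c_i$ has too small a period or too small a preperiod. In the first case $v_{i,n_i+p}=v_{i,n_i}$ for some $1\le p\le(m_i-n_i)/2$. In the second case $n_i\ge1$ and $v_{i,m_i-1}=v_{i,n_i-1}$. The equation $H_i=0$ then reads $P_\la'(v_{i,n_i-1})=0$ if $n_i\ge2$, and $P''_\la(c_i)=0$ if $n_i=1$. So $v_{i,n_i-1}=c_{i'}$ for some $i'$, with $i'\ne i$ if $n_i=1$.

In the system defining $Y$, replace $H_i=0$ by one of these relations. The new system still forces all critical orbits to be finite, so it has finitely many solutions. Their number is at most $d^{n_i+p}D/D_i$ in the first case, and $d^{n_i-1}D/D_i$ in the second. Summing over $p$ and $i'$ gives $O(d^{-(m_i-n_i)/2}D)$.
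\end{proof}

\subsection{Reduction to curves.}

Fix $j<N$, and write $m=m_j$ and $n=n_j$. Fix also an integer $\ell\ge1$, independent of $k$. Take $k$ so large that $m'=m-1-\ell\ge n$, and put
\[
x=v_{j,m'},\qquad w=(\la,y_j),\qquad R(\la,y,z)=A_j(\la,y,P^\ell_\la(z)).
\]
Then $H_j=R(w,x)$. The polynomial $R$ does not depend on $k$. It has degree $q=e(n)d^\ell$ in $z$, with constant leading coefficient, and $D_j=q\,d^{m'}$.

For $t=(t_i)_{i>j}$ with $|t_i|\le2$, consider the $N-1$ polynomials
\[
f_i=H_i\quad(i<j),\qquad f_i=v_{i,m}-t_i\quad(i>j).
\]
Note that we use $m$, and not $m_i$, for $i>j$. Let $C_t$ be the set of common zeros of the $f_i$ at which their differentials are independent. Its closure $\overline{C_t}\subset\C^N$ is an algebraic curve, possibly empty, of degree at most
\[
\Delta=D_0\cdots D_{j-1}\,d^{m(N-1-j)} .
\]
Let $X_t$ be the normalization of $\overline{C_t}$; it contains $C_t$ as the complement of a finite set. Let $F_t$ be the set of simple zeros of $H_j|_{C_t}$, and put $E=d^{m'}\Delta$.

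We shall compare the positive measures
\[
\sigma_k=S_j\wedge\omega_{j,m'}\wedge\bigwedge_{i>j}\omega_{i,m}
\qquad\text{and}\qquad
\sigma'_k=S_{j+1}\wedge\bigwedge_{i>j}\omega_{i,m}.
\]
Integrate along the fibers of the map $(v_{i,m})_{i>j}$, on $V_j$ and on $V_{j+1}$. The points where this map is not a submersion contribute nothing. So for every Borel function $\varphi\ge0$,
\begin{equation}\label{eq:fubini}
\int\varphi\,\sigma_k=\frac1E\int\Bigl(\int_{X_t}\varphi\,x^*\nu\Bigr)\rd\tau(t),
\qquad
\int\varphi\,\sigma_k'=\frac1{qE}\int\sum_{F_t}\varphi\ \rd\tau(t),
\end{equation}
where $\tau=\nu^{\otimes(N-1-j)}$. (If $j=N-1$, there is a single curve and no averaging.) Both measures have mass at most $1$, by B\'ezout's theorem.

The next two lemmas allow us to apply Proposition~\ref{prop:count} to $X_t$. They are proved in \S\ref{sec:curves} and \S\ref{sec:disc}.

\begin{lemma}\label{lem:curves}
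For large $k$, the following hold uniformly in $t$.
\begin{enumerate}
\item[(a)] The map $x:X_t\to\C$ is a branched covering of degree at most $E$.
\item[(b)] For every fixed disk $B$, the restriction of $w$ to $x^{-1}(B)\subset X_t$ is bounded independently of $k$, and has area $o(E)$.
\item[(c)] The map $x$ has at most $2E$ critical points, counted with multiplicity, and $\card(X_t\setminus C_t)\le2E$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:disc}
Suppose that $\sigma_k\to\mb$. Then no cluster value of $w_*\sigma_k$ gives mass to the closed set $\Sigma$ of pairs $(\la,y)$ for which $R(\la,y,\cdot)$ has a multiple root.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
For $j=0$ the measure is $\mb$ itself. Assume the result for some $j<N$. By Lemma~\ref{lem:cln}, we have $\sigma_k\to\mb$ for every $\ell$, and it suffices to prove that $\sigma_k'\to\mb$. The measure $\sigma'_k$ does not depend on $\ell$. Pass to a subsequence along which it converges to a measure $\mu$, of mass at most $1$.

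Fix $\ell$. By Lemma~\ref{lem:curves}(b), the measures $w_*\sigma_k$ are supported in a fixed compact set. Along a further subsequence they converge to a measure $\sigma$, whose projection to $\C^N$ is $\mb$. Let $\varphi(\la)$ and $\theta(\la,y)$ be smooth compactly supported functions with values in $[0,1]$, such that $\supp\theta$ is disjoint from $\Sigma$. Apply Proposition~\ref{prop:count} to $\psi=\varphi\theta$, and discard the zeros lying in $X_t\setminus C_t$. By Lemma~\ref{lem:curves}, the total loss is at most $16E+E+o(E)+2E$. So for large $k$ and all $t$,
\[
\sum_{F_t}\varphi\ \ge\ q\int_{X_t}\psi(w)\,x^*\nu-20E .
\]
Integrate in $t$, divide by $qE$ and let $k\to\infty$. By~\eqref{eq:fubini}, we obtain
\[
\int\varphi\,\mu\ \ge\ \int\varphi\theta\,\sigma-\frac{20}q .
\]
Let $\theta$ increase to $1$ off $\Sigma$. By Lemma~\ref{lem:disc}, the last integral tends to $\int\varphi\,\mb$. Letting $\ell\to\infty$, we find $\mu\ge\mb$. Since $\mb$ has mass $1$, this forces $\mu=\mb$.
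\end{proof}

\subsection{Degree, area and ramification.}\label{sec:curves}

Here and in \S\ref{sec:disc}, the constants $K$ depend neither on $k$ nor on $t$.

\begin{proof}[Proof of Lemma~\ref{lem:curves}]
On $\overline{C_t}$ we have $g_i=0$ for $i<j$. By~\eqref{eq:green} we also have $g_i\le Kd^{-m}\Lambda$ for $i>j$, and $g_j\le d^{-s}(\log^+|v_{j,s}|+K\Lambda)$. Insert these bounds in the inequality $\Lambda\le G+K$ of Lemma~\ref{lem:growth}. As soon as $m$ and $s$ exceed a constant depending only on $d$, we get
\begin{equation}\label{eq:proper}
\Lambda\le K\bigl(1+d^{-s}\log^+|v_{j,s}|\bigr)\qquad\text{on }\overline{C_t}.
\end{equation}
With $s=m'$, this shows that $x$ is proper. Its degree is at most $d^{m'}\Delta=E$, whence (a).

It also shows that $\la$ is bounded on $x^{-1}(B)$, and then so is $y_j$, by~\eqref{eq:back}. Each coordinate of $w$ is a polynomial of degree at most $d^n$, so it takes almost every value at most $d^n\Delta$ times on $X_t$. The area in (b) is therefore at most $Kd^n\Delta$. This is $o(E)$, because $m-n\to\infty$.

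For (c), define a polynomial vector field $W$ on $\C^N$ by
\[
Wf=\det(\nabla f_0,\dots,\nabla f_{j-1},\nabla f,\nabla f_{j+1},\dots,\nabla f_{N-1}).
\]
It is tangent to $C_t$ and nonzero there, and it vanishes on $\overline{C_t}\setminus C_t$. It lifts to a \emph{holomorphic} vector field on $X_t$. Indeed, let $\gamma(\zeta)$ parametrize a branch of $\overline{C_t}$ at a zero $\gamma(0)$ of $W$. Then
\[
|W(\gamma(\zeta))|=O(|\gamma(\zeta)-\gamma(0)|)=O(|\gamma'(\zeta)|),
\]
so the lift is bounded near $\zeta=0$. Consequently, every critical point of $x$ is a zero of the function $Wx$ on $X_t$, with at least the same multiplicity. This function also vanishes on $X_t\setminus C_t$, and by (a) it vanishes identically on no component. It remains to show that it has at most $2E$ zeros.

On $\overline{C_t}$, \eqref{eq:green} and~\eqref{eq:back} give $\log^+|v_{i,s}|\le K\Lambda$ for $i\ne j$ and $s\le m$. The recursion
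\[
\nabla v_{i,s+1}=P_\la'(v_{i,s})\,\nabla v_{i,s}+(\nabla_\la P_\la)(v_{i,s})
\]
then gives $\log^+|\nabla v_{i,s}|\le Km\Lambda$ for the same $i$ and $s$. By the ordering~\eqref{eq:order}, the $f_i$ involve only these iterates. Hence $\log^+|W|\le Km\Lambda$ on $\overline{C_t}$, and for fixed $k$ and $t$,
\[
|Wx|=O\bigl(|\la|^{d^{m'}+Km}\bigr)\qquad\text{as }\la\to\infty\text{ in }\overline{C_t}.
\]
A generic linear form is comparable to $|\la|$ at infinity on the curve, and has at most $\Delta$ poles on the compactification of $X_t$. So $Wx$ has at most $(d^{m'}+Km)\Delta$ poles there, hence at most that many zeros. This number is at most $2E$ for large $k$.
\end{proof}

\subsection{Multiple roots are negligible.}\label{sec:disc}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Let $\sigma$ be a cluster value of $w_*\sigma_k$.

Suppose first that $n$ is constant. Then $w$ does not depend on $k$, and $\sigma=w_*\mb$. For $\mb$-almost every $\la$ the points $v_{i,s}(\la)$ are pairwise distinct, since $\mb$ gives no mass to hypersurfaces. Fix such a $\la$. The roots of $A_j(w(\la),\cdot)$ are preimages of $v_{j,n}$ under $P_\la$. If $n=0$, no such preimage lies on a critical orbit. If $n\ge1$, the only one that does is $v_{j,n-1}$. Its multiplicity is $2$ if $n=1$ and $1$ otherwise, so it has been divided out in the definition of $A_j$. Thus the roots of $A_j(w(\la),\cdot)$ are simple, and none is a critical value of $P_\la^\ell$. It follows that $w(\la)\notin\Sigma$.

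Suppose now that $n\to\infty$. Since $R$ divides $P_\la^{\ell+1}(z)-P_\la(y)$, the set $\Sigma$ is covered by the hypersurfaces $\{P_\la(y)=v_{i,s}(\la)\}$ with $1\le s\le\ell+1$. Fix one of them, and put $h=v_{j,n}-v_{i,s}$. We have $\log^+|v_{j,n}|\le\log^+|h|+K\Lambda$. So for large $k$, \eqref{eq:proper} applied to $v_{j,n}$ gives $\Lambda\le K(1+d^{-n}\log^+|h|)$ on $X_t$. Thus $h:X_t\to\C$ is proper, of degree at most $d^n\Delta$, and $\la$ and $v_{j,n}$ are uniformly bounded on $\{|h|\le2\}$. On that set, \eqref{eq:green} gives first $g_j\le Kd^{-n}$, and then $u(x)\le Kd^{m'-n}$.

For $0<\e<1$, consider the smooth function
\[
\chi=u(h)-u(h/\e)+\log(1/\e)
\]
on $X_t$. It is nonnegative, because $u$ has slope at most $1$ as a function of $\log|z|$. It vanishes for $|h|\ge2$, equals $\log(1/\e)$ for $|h|\le\e/2$, and satisfies $dd^c\chi\le h^*\nu$. Therefore
\[
\log\frac1\e\int_{|h|<\e/2}x^*\nu\ \le\ \int_{X_t}\chi\,dd^cu(x)=\int_{X_t}u(x)\,dd^c\chi\ \le\ Kd^{m'-n}\,d^n\Delta=KE .
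\]
By~\eqref{eq:fubini}, $\sigma_k\{|h|<\e/2\}\le K/\log(1/\e)$. The same bound then holds for the $\sigma$-mass of the open set $\{|P_\la(y)-v_{i,s}(\la)|<\e/2\}$. We conclude by letting $\e\to0$.
\end{proof}

\section{Distribution of parameters with given multipliers.}

\subsection{Proof of Theorem~\ref{thm:hyp}.}

Let $m_0,\dots,m_{N-1}\ge2$ be distinct integers. Let $\Omega\subset\{G=0\}$ be the open set of parameters for which each $c_i$ converges to an attracting cycle of exact period $m_i$. Every attracting cycle attracts a critical point, so there are no other attracting cycles in $\C$. The multipliers define a holomorphic map $\rho=(\rho_i):\Omega\to\D^N$. We also write $\Per(m,\kappa)$ for the set of parameters having a cycle of exact period $m$ and multiplier $\kappa$.

We need two known facts (see~\cite{BB2,FG}), whose proofs are given in \S\ref{sec:mult}.

\begin{lemma}\label{lem:cover}
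The map $\rho:\Omega\to\D^N$ is proper and locally biholomorphic.
\end{lemma}

\begin{lemma}\label{lem:degree}
For $m\ge1$ and $\kappa\in\D$, the set $\Per(m,\kappa)$ is an algebraic hypersurface of degree at most $Kd^m$, with $K=K(d)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
The set in the statement is algebraic and contained in $\{G=0\}$, so it is finite. It splits into $N!$ disjoint parts, according to which critical point is attracted by which cycle. Up to permuting the pairs $(m_i,\kappa_i)$, each part is the fiber $\rho^{-1}(\kappa_0,\dots,\kappa_{N-1})$, for $k$ large. So it suffices to show that this fiber equidistributes and has cardinality equivalent to $D=\prod_id^{m_i}$.

By Lemma~\ref{lem:cover}, $\Omega$ is the disjoint union of the images of finitely many holomorphic sections $\gamma:\D^N\to\Omega$ of $\rho$. The points $\gamma(0)$ form the set $Z_k$ of Theorem~\ref{thm:pcf} with all $n_i=0$. Hence they equidistribute, and their number is equivalent to $D$.

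Fix $j$, and consider the disjoint embedded disks
\[
\gamma_j(z)=\gamma(\kappa_0,\dots,\kappa_{j-1},z,0,\dots,0),\qquad z\in\D .
\]
Their union is the intersection of $\Omega$ with $\bigcap_{i<j}\Per(m_i,\kappa_i)\cap\bigcap_{i>j}\Per(m_i,0)$. By Lemma~\ref{lem:degree} and B\'ezout's theorem, they lie in an algebraic curve of degree at most $Kd^{-m_j}D$. They also lie in the compact set $\{G=0\}$, so their total area is $O(d^{-m_j}D)$. The mean value inequality for $|\gamma_j'|^2$ gives $|\gamma_j(\kappa_j)-\gamma_j(0)|^2\le K\area(\gamma_j)$, with $K$ depending only on $\kappa_j$. Summing over $j$ and $\gamma$, we obtain
\[
\sum_\gamma|\gamma(\kappa_0,\dots,\kappa_{N-1})-\gamma(0)|^2=o(D).
\]
The two fibers therefore have the same limit distribution.
\end{proof}

\subsection{The multiplier map.}\label{sec:mult}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Take a sequence in $\Omega$ whose multipliers stay in a compact subset of $\D^N$. After extraction, the parameters converge to some $\la$, and the points of the $i$-th cycle converge to attracting fixed points of $P_\la^{m_i}$. These are simple fixed points, so no two points of the cycle merge. Thus $P_\la$ has attracting cycles of exact periods $m_0,\dots,m_{N-1}$. So $\la$ lies in one of the disjoint open sets obtained from $\Omega$ by permuting the $m_i$, and this set must be $\Omega$. This proves properness.

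Suppose now that $\sum b_i\,\rd\rho_i=0$ at some $\la\in\Omega$, with $(b_i)\ne0$. Write $P=P_\la$, and let $\mathcal O$ be the union of the attracting cycles. For $f$ holomorphic near $\mathcal O$, these cycles persist for $P+tf$, and we set
\[
L(f)=\sum_ib_i\,\frac{\rd}{\rd t}\Big|_{t=0}\rho_i(P+tf).
\]
This is a linear combination of the values of $f$ and $f'$ on $\mathcal O$. For $\zeta$ in the $i$-th cycle, the coefficient of $f'(\zeta)$ is $b_i$ times the product of $P'$ over the other points of the cycle. Each cycle contains at most one critical point, so $L\ne0$. Conjugation by $\mathrm{id}+t\xi$ preserves multipliers, whence
\begin{equation}\label{eq:conj}
L(P'\xi)=L(\xi\circ P)\qquad\text{for all $\xi$ holomorphic near }\mathcal O .
\end{equation}

By assumption, $L$ vanishes on $\partial_aP=da^{d-1}$, which is a nonzero constant because $c_0=0$ is not fixed. It vanishes on $\partial_{c_i}P$ for $i\ge1$, and also on $P'$, by~\eqref{eq:conj} with $\xi=1$. The derivatives of these last $d-1$ polynomials are $-P'/(z-c_i)$ for $i\ge1$, and $\sum_{i\ge0}P'/(z-c_i)$. They are independent because the $c_i$ are distinct. So $L$ vanishes on all polynomials of degree less than $d$.

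Consider the rational function $\Phi(z)=P'(z)\,L\bigl(\frac1{z-\zeta}\bigr)$, where $L$ acts in the variable $\zeta$. It is nonzero since $L\ne0$, and its finite poles lie in $\mathcal O$. For generic $z$,
\[
\Phi(z)=L\Bigl(\frac{P'(\zeta)}{z-\zeta}\Bigr)=L\Bigl(\frac1{z-P(\zeta)}\Bigr)=\sum_{P(y)=z}\frac{1}{P'(y)}\,L\Bigl(\frac1{y-\zeta}\Bigr)=\sum_{P(y)=z}\frac{\Phi(y)}{P'(y)^2}.
\]
The first equality holds because $(P'(z)-P'(\zeta))/(z-\zeta)$ is a polynomial of degree less than $d$. The second is~\eqref{eq:conj}, and the third is a partial fraction expansion.

Let $U$ be a large open disk minus small closed disks around the points of $\mathcal O$, chosen so that $P^{-1}(U)\Subset U$. The identity above and a change of variables give $\int_U|\Phi|\le\int_{P^{-1}(U)}|\Phi|<\infty$, for the Lebesgue measure. So $\Phi$ vanishes on a nonempty open set, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
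Consider the product, taken with multiplicities,
\[
\Pi(\la)=\prod_{P_\la^m(\zeta)=\zeta}\bigl((P_\la^m)'(\zeta)-\kappa\bigr).
\]
It is symmetric in the roots of a polynomial with constant leading coefficient, so it is a polynomial in $\la$. It is not identically zero. Indeed, if $\kappa\ne0$ then $\Pi(0)\ne0$, and if $\kappa=0$ then $\Pi$ vanishes only where $v_{i,m}=c_i$ for some $i$. By~\eqref{eq:green}, periodic points satisfy $\log^+|\zeta|\le K\Lambda$. Hence $\log|\Pi|\le Kmd^m\Lambda$, and $\deg\Pi\le Kmd^m$.

Near any parameter, the factors that vanish come from simple fixed points of $P_\la^m$. These move holomorphically and keep their exact period. Locally, $\Per(m,\kappa)$ is the zero set of the factors of exact period $m$, and each such cycle contributes $m$ equal factors. So $\Per(m,\kappa)$ is a union of irreducible components of $\{\Pi=0\}$, each of multiplicity at least $m$. Its degree is therefore at most $Kd^m$.
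\end{proof}

\end{document}
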